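# The $L_p$ affine isoperimetric inequalities from two triangular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the $L_p$ affine isoperimetric inequalities of Werner and Ye, including the equality cases, and of their duality formula. Earlier proofs quote the Blaschke–Santaló inequality and its equality case, which contain the main difficulty. We obtain both from one computation with two triangular maps, built in opposite orders of the coordinates. The computation uses Fubini's theorem and the inequality $t\ge 1+\log t$. It needs no symmetry, smoothness or approximation.

## 1. Introduction

Let $n\ge2$ and let $B$ be the Euclidean unit ball of $\mathbb R^n$. For a convex body $K$ with $0$ in its interior, write $|K|$ for its volume, $K^\circ$ for its polar, $\|\cdot\|_K$ for its gauge, and $h_K=\|\cdot\|_{K^\circ}$ for its support function. On $\partial K$, let $N$ be the outer unit normal, $\kappa$ the generalized Gauss curvature and $\mu_K$ the surface measure. For $p\ne-n$, the $L_p$ affine surface area is
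$$
as_p(K)=\int_{\partial K}\frac{\kappa(x)^{\frac p{n+p}}}{\langle x,N(x)\rangle^{\frac{n(p-1)}{n+p}}}\,d\mu_K(x).
$$
Negative powers of $0$ are $+\infty$, and $0^0=1$. For $p=\pm\infty$, all exponents are read as limits.

Let $c>0$ be any constant for which the inverse Santaló inequality $|K||K^\circ|\ge c^n|B|^2$ holds.

**Theorem** (Werner–Ye [20, Theorem 4.2 and Corollary 3.1(iii)]). *Let $K$ be a convex body with centroid at the origin, and put*
$$
R_p(K)=\frac{as_p(K)}{as_p(B)}\Big/\Big(\frac{|K|}{|B|}\Big)^{\frac{n-p}{n+p}} .
$$

*(i) If $0<p\le\infty$, then $R_p(K)\le1$, with equality if and only if $K$ is an ellipsoid. Also, $R_0(K)=1$ for every $K$.*

*(ii) If $-n<p<0$, then $R_p(K)\ge1$, with equality if and only if $K$ is an ellipsoid.*

*(iii) If $-\infty\le p<-n$ and $K$ is of class $C^2_+$, then $R_p(K)\ge c^{\frac{np}{n+p}}$.*

*(iv) If $p\ne-n$ and $K$ is of class $C^2_+$, then $as_p(K)=as_{n^2/p}(K^\circ)$.*

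### Previous proofs

Lutwak [14] proved (i) for $p\ge1$, and Hug [8] proved (iv) for $p>0$. Werner and Ye obtained (iv) from the asymptotics of surface bodies. The shortest treatments I know are those of Ludwig [13] and Caglar et al. [4]. In them, as in [20], the inequalities follow from Jensen's or Hölder's inequality and a quoted bound on $|K||K^\circ|$. In [4] the duality becomes a change of variables.

The quoted bound contains the difficulty: for $K\in C^2_+$, the case $p=\infty$ of (i) is exactly the Blaschke–Santaló inequality. A complete proof along these lines must establish that inequality, with its equality case, for bodies that need not be smooth or symmetric. The equality case in this generality is due to Petty [17]. The simplest known routes are the following.

* Meyer and Pajor [15] use Steiner symmetrization and the Brunn–Minkowski inequality. Equality requires a further geometric argument.
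* Lehec [11] proves the inequality by induction on the dimension, cutting by a hyperplane and using the Prékopa–Leindler inequality.
* Courtade, Fathi and Mikulincer [6] prove the inequality and its equality case by stochastic calculus, coupling a Brownian motion with its time reversal. Lehec [12] simplifies their proof of the inequality, using Borell's variational formula and properties of its optimal drift.

For symmetric bodies there are also proofs by Fourier analysis [2], by heat flow [16], and by optimal transport applied to a maximizer whose existence is proved first [5].

### What is new

The new contribution is the proof in Section 2 of the Blaschke–Santaló inequality together with its equality case. We transport a Gaussian vector by two Knothe maps [9], one for $K$ and one for $K^\circ$, taking the coordinates in opposite orders. Hoeffding's one-dimensional covariance formula [7] then gives the exact identity (4), and the inequality follows in one line. The equality case takes one paragraph.

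Reversing the coordinates is a finite-dimensional counterpart of the time reversal in [6, 12]. Here the maps are explicit and no stochastic calculus is needed. Nor do we use symmetrization, Brunn–Minkowski, Prékopa–Leindler, or the existence of any optimizer.

Section 3 deduces the theorem, following the ideas of [4, 8, 13, 20]. Beyond elementary convexity and calculus, it uses only the area formula and Alexandrov's theorem, which is already needed to define $\kappa$.

As in [20], part (iii) is stated in terms of $c$, and we prove it for every admissible $c$. Bourgain and Milman [3] showed that $c$ can be chosen independent of $n$. So that this fact is not left as a citation, the appendix proves that $c=1/8$ is admissible. That argument is due to Kuperberg [10] and Berndtsson [1].

## 2. The volume product

Throughout, put
$$
a=|K|/|B|,\qquad b=|K^\circ|/|B| .
$$

**Proposition.** *If $K$ has centroid $0$, then $ab\le1$. If $ab=1$, then $K$ is an ellipsoid.*

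Let $\varphi$ and $\Phi$ be the density and distribution function of a standard Gaussian variable $Z$. Define
$$
k(x,y)=\Phi(\min(x,y))\,\big(1-\Phi(\max(x,y))\big)>0 .
$$

**Lemma 1** (Hoeffding). *The function $k$ is a probability density on $\mathbb R^2$ with both marginals equal to $\varphi$. If $s,t$ are increasing $C^1$ functions with $s(Z),t(Z)\in L^2$, then*
$$
\operatorname{Cov}(s(Z),t(Z))=\iint s'(x)\,t'(y)\,k(x,y)\,dx\,dy .
$$

*Proof.* Let $Z'$ be an independent copy of $Z$. By Tonelli's theorem, twice the covariance equals
$$
\mathbb E\,(s(Z)-s(Z'))(t(Z)-t(Z'))=\iint s'(x)t'(y)\,\mathbb P(x,y\text{ both lie between }Z\text{ and }Z')\,dx\,dy .
$$
The probability is $2k(x,y)$. For the marginals, $k$ is symmetric and, with $\Phi$ and $\varphi$ evaluated at $x$,
$$
\int k(x,y)\,dy=(1-\Phi)(x\Phi+\varphi)+\Phi\cdot\big(\varphi-x(1-\Phi)\big)=\varphi .\qquad\square
$$

*Proof of the Proposition.* Let $G$ be a standard Gaussian vector in $\mathbb R^n$, and set
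$$
\rho(x)=a^{-1}(2\pi)^{-n/2}e^{-\|x\|_K^2/2}.
$$
Since $|rK|=a|rB|$ for all $r>0$, the function $\rho$ is a probability density under which $\|x\|_K$ has the law of $|G|$. It has mean zero, because it is a mixture of uniform distributions on dilates of $K$.

**The two maps.** Let $\rho_i$ be the marginal density of the first $i$ coordinates, with $\rho_0=1$. These functions are positive and, by dominated convergence, continuous. Define $S_i=S_i(x_1,\dots,x_i)$ successively by
$$
\int_{-\infty}^{S_i}\frac{\rho_i(S_1,\dots,S_{i-1},t)}{\rho_{i-1}(S_1,\dots,S_{i-1})}\,dt=\Phi(x_i).
$$
The map $S=(S_1,\dots,S_n)$ is the Knothe map. It samples each coordinate from its conditional law given the earlier ones, so $S(G)$ has density $\rho$. Each $S_i$ is $C^1$ in $x_i$, with
$$
\partial_iS_i=\varphi(x_i)\,\frac{\rho_{i-1}(S_1,\dots,S_{i-1})}{\rho_i(S_1,\dots,S_i)}>0 .
$$
The product of these derivatives telescopes to $a\exp\big(\tfrac12\|S(x)\|_K^2-\tfrac12|x|^2\big)$. Hence
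$$
\mathbb E\,S(G)=0,\qquad \mathbb E\|S(G)\|_K^2=n,\qquad \mathbb E\log\prod_i\partial_iS_i(G)=\log a. \tag{1}
$$

Construct $T$ in the same way from $K^\circ$, but **take the coordinates in the opposite order**, so that $T_i=T_i(x_i,\dots,x_n)$. Then
$$
\mathbb E\|T(G)\|_{K^\circ}^2=n,\qquad \mathbb E\log\prod_i\partial_iT_i(G)=\log b. \tag{2}
$$
Both $S(G)$ and $T(G)$ are square integrable.

**The identity.** The functions $S_i$ and $T_i$ share only the variable $x_i$. Let $\mathbb E_i$ denote integration in $G_i$ alone. Lemma 1 gives, almost surely,
$$
\mathbb E_i[S_i(G)T_i(G)]=\mathbb E_iS_i(G)\cdot\mathbb E_iT_i(G)+\iint\partial_iS_i(G_{<i},x)\,\partial_iT_i(y,G_{>i})\,k(x,y)\,dx\,dy. \tag{3}
$$
The two factors in the first term on the right depend only on $G_{<i}$ and $G_{>i}$, respectively. They are therefore independent, and their product has expectation $0$ by (1).

To express the second term, take independent pairs $(X_1,Y_1),\dots,(X_n,Y_n)$, each with density $k$. By Lemma 1, each of $X$ and $Y$ is a standard Gaussian vector. Put
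$$
W_i=\partial_iS_i(X)\,\partial_iT_i(Y)>0 .
$$
Since $X_{<i}$, $(X_i,Y_i)$ and $Y_{>i}$ are independent, the second term in (3) has expectation $\mathbb EW_i$. Summing over $i$,
$$
\mathbb E\langle S(G),T(G)\rangle=\mathbb E\sum_iW_i. \tag{4}
$$

**The inequality.** By polarity, $\langle x,y\rangle\le\frac12\|x\|_K^2+\frac12\|y\|_{K^\circ}^2$. Combining this with (1), (2), (4) and $t\ge1+\log t$ gives
$$
n\ \ge\ \mathbb E\langle S(G),T(G)\rangle\ =\ \mathbb E\sum_iW_i\ \ge\ n+\mathbb E\log\prod_iW_i\ =\ n+\log(ab). \tag{5}
$$
Thus $ab\le1$.

**Equality.** If $ab=1$, then (5) forces $W_1=S_1'(X_1)\,\partial_1T_1(Y)=1$ almost surely. The pair $(X_1,Y)$ has a positive density on $\mathbb R\times\mathbb R^n$, so the continuous function $S_1'$ is constant. Hence the first marginal of $\rho$, which is the law of $S_1(G_1)$, is Gaussian. The orthonormal basis was arbitrary, so every one-dimensional marginal of $\rho$ is Gaussian. Therefore $\rho$ is a Gaussian density, and its superlevel set $K$ is an ellipsoid. $\square$

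## 3. Proof of the theorem

For any convex body $K$ with $0$ in its interior, define on $\partial K$
$$
dm_K=\langle x,N\rangle\,d\mu_K,\qquad J_K=\frac{\kappa}{\langle x,N\rangle^{n+1}},\qquad \xi_K=\frac{N}{\langle x,N\rangle}\in\partial K^\circ .
$$
Here $m_K(D)$ is $n$ times the volume of the cone with apex $0$ over $D\subset\partial K$. The definition of $as_p$ reads
$$
as_p(K)=\int_{\partial K}J_K^\lambda\,dm_K,\qquad\text{where }\lambda=\frac p{n+p}. \tag{6}
$$

**Lemma 2.** *For every Borel function $\psi\ge0$ on $\partial K^\circ$,*
$$
\int_{\partial K}\psi(\xi_K)\,J_K\,dm_K\le\int_{\partial K^\circ}\psi\,dm_{K^\circ},
$$
*with equality if $K\in C^2_+$.*

*Proof.* For $u\in S^{n-1}$, put $\chi(u)=\psi(u/h_K(u))\,h_K(u)^{-n}$. The left side is $\int_{\partial K}\chi(N)\,\kappa\,d\mu_K$. By polar coordinates, the right side is $\int_{S^{n-1}}\chi$. If $K\in C^2_+$, these are equal, since $N$ is a diffeomorphism with Jacobian $\kappa$.

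For general $K$, Alexandrov's theorem (see [18, §2.6] and [19, Theorem 14.25]) says that $N$ is differentiable, with Jacobian $\kappa$, at almost every boundary point. This holds however normals are chosen at the singular points. Let $E$ be the set of these points of differentiability at which $\kappa>0$.

The map $N$ is injective on $E$: two points with a common normal span a segment in $\partial K$, which forces $\kappa=0$ at both. Also, $E$ is the increasing union of the relatively closed sets
$$
E_j=\{x\in E:\ |N(y)-N(x)|\le j|y-x|\text{ for all }y\in E\},
$$
and $N$ is Lipschitz on each. The area formula and monotone convergence give
$$
\int_E\chi(N)\,\kappa\,d\mu_K=\int_{N(E)}\chi\le\int_{S^{n-1}}\chi.\qquad\square
$$

**The inequalities.** Let $P$ be the probability measure $m_K/(n|K|)$. We have $as_p(B)=n|B|$ and $\frac{n-p}{n+p}=1-2\lambda$. So (6) and Lemma 2 with $\psi=1$ give
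$$
R_p(K)=\int(a^2J_K)^\lambda\,dP,\qquad \int a^2J_K\,dP\le ab,
$$
and the last inequality is an equality if $K\in C^2_+$. In particular $R_0(K)=1$. Now apply Jensen's inequality to $t\mapsto t^\lambda$.

* In (i), $0<\lambda\le1$. The function is concave and increasing, so $R_p(K)\le(ab)^\lambda\le1$ by the Proposition.
* In (ii), $\lambda<0$. The function is convex and decreasing, so $R_p(K)\ge(ab)^\lambda\ge1$ by the Proposition.
* In (iii), $\lambda\ge1$. The function is convex and $K\in C^2_+$, so $R_p(K)\ge(ab)^\lambda\ge c^{n\lambda}$.

**Equality.** If $p\neq0$ and equality holds in (i) or (ii), then $ab=1$, so $K$ is an ellipsoid. Conversely, let $K=AB$ with $A$ linear and invertible. Then $\xi_K(x)=(AA^{\mathsf T})^{-1}x$, and this linear map multiplies cone volumes by $a^{-2}$. Lemma 2 gives $J_K\equiv a^{-2}$, so $R_p(K)=1$.

**Duality.** Let $K\in C^2_+$. Then $K^\circ\in C^2_+$ as well. Indeed, $\nabla h_K(y)=N^{-1}(y/|y|)$ is $C^1$ away from $0$, and the Gauss map of $\partial K^\circ=\{h_K=1\}$ is $N^{-1}$ composed with two radial projections, hence a diffeomorphism.

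For $x\in\partial K$ and $y\in\partial K^\circ$, each of the relations $y=\xi_K(x)$ and $x=\xi_{K^\circ}(y)$ is equivalent to $\langle x,y\rangle=1$. So $\xi_K$ and $\xi_{K^\circ}$ are mutually inverse. Applying Lemma 2 first to $K^\circ$ and then to $K$ gives
$$
\int\psi\,dm_K=\int\psi(\xi_{K^\circ})\,J_{K^\circ}\,dm_{K^\circ}=\int\psi\cdot J_{K^\circ}(\xi_K)\,J_K\,dm_K
$$
for every Borel $\psi\ge0$ on $\partial K$. Hence $J_{K^\circ}(\xi_K)=1/J_K$. Replacing $p$ by $n^2/p$ replaces $\lambda$ by $1-\lambda$. So (6) and Lemma 2 give
$$
as_{n^2/p}(K^\circ)=\int J_{K^\circ}^{1-\lambda}\,dm_{K^\circ}=\int J_K^{\lambda-1}J_K\,dm_K=as_p(K).
$$
This proves (iv) and completes the proof of the theorem. $\square$

## Appendix. The constant $c=1/8$ is admissible

This is Berndtsson's form [1] of Kuperberg's argument [10], written in coordinates. It serves only to supply a numerical constant in (iii).

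**Reduction to symmetric bodies.** Let $L=K-K$, so that $L^\circ\subset K^\circ$. If $x=(u-v)/2$ with $u,v\in K$, then $K\cap(K+x)\supset(K+u)/2$. Hence
$$
|K|^2=\int|K\cap(K+x)|\,dx\ge|L/2|\,|K/2|,
$$
that is, $|K|\ge4^{-n}|L|$. It therefore suffices to prove $|L||L^\circ|\ge2^{-n}|B|^2$ for symmetric $L$.

Put $f=\frac12\|\cdot\|_L^2$ and $g=\frac12\|\cdot\|_{L^\circ}^2$. By approximation, we may assume that $f$ is smooth with positive definite Hessian away from $0$. The map $F=\nabla f$ is $1$-homogeneous and satisfies $f(x)=g(F(x))=\frac12\langle x,F(x)\rangle$.

**An invariant integral.** For $0\le\tau\le1$, let $F_\tau=(1-\tau)\mathrm{Id}+\tau F$, and define
$$
\Gamma_\tau(x,y)=\big(x+iy,\ F_\tau(x)-iF_\tau(y)\big)\in\mathbb C^{2n},\qquad H(z,w)=e^{-\frac12\sum_jz_jw_j},
$$
$$
I(\tau)=\int_{\mathbb R^{2n}}H(\Gamma_\tau)\det D\Gamma_\tau\,dx\,dy .
$$
Direct computation gives
$$
|H(\Gamma_\tau)|=e^{-\frac12\langle x,F_\tau(x)\rangle-\frac12\langle y,F_\tau(y)\rangle},\qquad \det D\Gamma_\tau=(-i)^n\det\big(DF_\tau(x)+DF_\tau(y)\big).
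$$
The function $H$ is holomorphic, and the columns of the adjugate of a Jacobian matrix are divergence free. So for $x,y\ne0$ the chain rule gives
$$
\partial_\tau\big[H(\Gamma_\tau)\det D\Gamma_\tau\big]=\operatorname{div}\big[H(\Gamma_\tau)\operatorname{adj}(D\Gamma_\tau)\,\partial_\tau\Gamma_\tau\big].
$$
Since $DF$ is bounded, both the left side and the vector field on the right are $O(e^{-\delta(|x|^2+|y|^2)})$ for some $\delta>0$, uniformly in $\tau$. Integrate over $\{|x|>\varepsilon,\ |y|>\varepsilon\}$. The boundary terms are $O(\varepsilon^{n-1})$, so letting $\varepsilon\to0$ yields $I'(\tau)=0$. Evaluating the Gaussian integral $I(0)$, we find $|I(1)|=(4\pi)^n$.

**A change of variables.** Consider the map
$$
(x,y)\mapsto(u,v)=\Big(\frac{x+y}2,\ \frac{F(x)-F(y)}2\Big).
$$
It is injective: for fixed $u$, writing $x=u+w$, the vector $v$ is the gradient of the strictly convex function $w\mapsto\frac12(f(u+w)+f(u-w))$. Its Jacobian has absolute value $4^{-n}|\det D\Gamma_1|$. By the convexity of $f$ and $g$ and the evenness of $g$,
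$$
f(u)+g(v)\le f(x)+f(y)=-\log|H(\Gamma_1)| .
$$
Therefore
$$
(4\pi)^n=|I(1)|\le4^n\iint e^{-f(u)-g(v)}\,du\,dv=(8\pi)^n\,\frac{|L||L^\circ|}{|B|^2},
$$
which is the required bound. $\square$
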